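# DURATION OF AUTORESONANCE AND MECHANISMS OF ESCAPE IN WEAKLY DISSIPATIVE ANHARMONIC CHAINS

Claude

*Autonomous unpublished manuscript*

## HIGHLIGHTS

- The duration of autoresonance is derived rigorously from the equations of motion, for any number of oscillators and any localization length.
- At large forcing-to-damping ratios, the known duration formula overestimates this time by a power of the ratio.
- Autoresonance ends when either the drive or the first bond is overloaded. In the second case the oscillators need not slip together.

## Abstract

We study a weakly damped chain of purely cubic oscillators driven at one end by a force of slowly increasing frequency. Earlier work obtained the duration of autoresonance formally, from envelope equations that require the frequency to stay near its initial value. We remove this restriction. For weak coupling $\varepsilon$, we prove that a cluster of $p$ oscillators remains phase-locked, with asymptotically equal energies, until the frequency reaches the smaller of two explicit thresholds, up to an error $O(\sqrt\varepsilon)$. No solution of bounded initial energy keeps these oscillators in resonance longer. One threshold is set by the drive and the other by the first bond. Under strong forcing the cluster breaks internally while the excited oscillator is still locked. A separate estimate, which needs no small parameter, shows that the earlier formula fails for the original equations even for an oscillator starting from rest.

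## 1. Introduction and motivation

A nonlinear oscillator can follow a slowly varying driving frequency by adjusting its amplitude. This effect, autoresonance, is limited by dissipation, because losses grow with the amplitude faster than the work of the force. In this work we determine when and how it ends in a strongly nonlinear chain.

For a single quasi-linear oscillator the problem was studied through the principal resonance equation [1, 2]. Glebov, Kiselev and Tarkhanov [2] established linear stability of the growing solution and constructed asymptotics of its breakdown. Kovaleva considered dissipative chains, both quasi-linear [3] and anharmonic [4, 5].

The closest work is [5]. Let $f$ be the forcing amplitude, $\delta$ the dissipation, $\varepsilon$ the coupling, and $\Omega=1+\varepsilon\beta\tau$ the driving frequency. Formal averaging, supported by simulations, led in [5] to the conclusion that $p$ autoresonant oscillators share the energy equally and escape simultaneously, with amplitude $f/(p\delta)$, at

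$$\tau=\frac1{2\varepsilon\beta}\left[\left(\frac f{p\delta}\right)^2-1\right].\tag{1}$$

The envelope equations behind (1) assume that $\Omega-1$ is small, whereas (1) typically places the escape at $\Omega\gg1$. Our purpose is to replace (1) by a result proved for the equations of motion themselves. We obtain

$$\tau_{AR}=\frac{\Omega_*-1+O(\sqrt\varepsilon)}{\varepsilon\beta},\qquad \Omega_*=\min\left\{1.0029\sqrt{\frac f{p\delta}},\ \frac{0.9760}{(p-1)\delta}\right\},\tag{2}$$

where the decimals are rounded values of the constants in (14). The dependence on $f/(p\delta)$ is a square root rather than a square. The second threshold has no counterpart in (1).

The tools are known. The pendulum description of a strongly nonlinear resonance goes back to Chirikov [6] and was applied to swept forcing in [7]. Effective potentials for the phases of weakly coupled oscillators appear in [8]. Sultanov combined averaging with Lyapunov functions for one and two oscillators under decaying perturbations [9, 10]. We also subtract the fast response of a weakly excited neighbor, as in [11], and use a Lyapunov correction of the type in [12]. The new results are the two-sided duration law for the chain, stability up to its threshold, and the distinction between two modes of escape.

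Section 2 introduces exact amplitude–phase variables. Section 3 treats the single oscillator and proves a bound valid for all solutions. Section 4 proves (2) and describes the escape. Section 5 states the conclusions and the open questions. Elementary properties of the phase potential are collected in the Appendix.

## 2. Main equations

We use the dimensionless model of [5], with fast time $t$ and slow time $\tau=\varepsilon t$:

$$\ddot u_r+2\varepsilon\delta\dot u_r+\tfrac43u_r^3+2\varepsilon\sum_{k\sim r}(u_r-u_k)=2\varepsilon f_r\sin\theta,\qquad \dot\theta=\Omega=1+\varepsilon^2\beta t.\tag{3}$$

Here $r\in[1,n]$, the sum runs over the neighbors of $r$ in $[1,n]$, $f_1=f$, and $f_r=0$ for $r\ge2$. All parameters are positive. The energy is

$$E=\tfrac12|\dot u|^2+\Pi(u),\qquad \Pi=\tfrac13\sum_{r=1}^n u_r^4+\varepsilon\sum_{r=1}^{n-1}(u_r-u_{r+1})^2 .$$

Since $\dot E\le\varepsilon f^2/(2\delta)$, solutions exist for all $t\ge0$.

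Let $x(w)$ solve $x''+\frac43x^3=0$ with least period $2\pi$, $x(0)=0$ and $x'(0)>0$. It is a shifted and scaled Jacobi cosine of modulus $1/\sqrt2$. The classical Fourier series of that function [13] gives

$$x(w)=\sum_{m\ \mathrm{odd}}b_m\sin mw,\qquad b_m=(-1)^{(m-1)/2}\sqrt6\,\operatorname{sech}\frac{m\pi}2 .$$

Thus $b_1\approx0.97621$. Angle brackets denote the mean over the fast phase, and we put

$$J=\langle x'^2\rangle=\tfrac12\sum m^2b_m^2\approx0.48525.$$

The identity $\langle x'^2\rangle=\frac43\langle x^4\rangle$ yields $\frac12x'^2+\frac13x^4=\frac34J$.

The state of an oscillator that is not at rest at the origin can be written as

$$u_r=\nu_rx(w_r),\qquad \dot u_r=\nu_r^2x'(w_r),\qquad w_r=\theta+\varphi_r.\tag{4}$$

Its frequency is $\nu_r>0$, its action is $I_r=J\nu_r^3$, and its energy is $\frac34J\nu_r^4$. The backbone curve is $\nu_r=\Omega$. Phases are continued as real-valued functions of time. Using $2x'^2-xx''=3J$, we transform (3) exactly into

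$$\dot I_r=\varepsilon R_r\nu_rx'(w_r),\qquad \dot\varphi_r=\nu_r-\Omega-\frac{\varepsilon R_rx(w_r)}{3J\nu_r^2},\tag{5}$$

$$R_r=-2\delta\dot u_r-2\sum_{k\sim r}(u_r-u_k)+2f_r\sin\theta .$$

The interaction of neighbors is described by

$$\Gamma(d)=\tfrac12\sum b_m^2\cos md,\qquad S(d)=-\Gamma'(d).$$

Indeed, at fixed $\varphi$,

$$\langle x(w_r)x(w_k)\rangle=\Gamma(\varphi_k-\varphi_r),\qquad \langle x'(w_r)x(w_k)\rangle=S(\varphi_k-\varphi_r),\tag{6}$$

$$\langle x(w_1)\sin\theta\rangle=\tfrac12b_1\cos\varphi_1,\qquad \langle x'(w_1)\sin\theta\rangle=-\tfrac12b_1\sin\varphi_1 .$$

The function $S$ has the symmetries of the sine and increases on $[-\pi/2,\pi/2]$ (see Appendix). Its maximum is $S_*=S(\pi/2)\approx0.47360$.

## 3. Autoresonance in a single oscillator

### *3.1. Quasi-steady response*

For $n=1$ and $\nu_1=\Omega$, the mean of $\dot I_1$ vanishes if

$$-\sin\varphi_1=\frac{2J\delta\Omega^2}{b_1f}.\tag{7}$$

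This is the usual balance of supplied and dissipated power. It requires $\Omega^2\le b_1f/(2J\delta)$.

The corresponding balance in [5] has $\delta\sqrt{2\Omega-1}/f$ on the right. It linearizes the backbone relation and identifies the amplitudes of displacement and velocity. By (4), these amplitudes grow as $\Omega$ and $\Omega^2$, respectively. This is the origin of the difference between (1) and (2).

### *3.2. A bound for all solutions*

We first show that the scale $\Omega\sim\sqrt{f/\delta}$ cannot be exceeded, without using averaging. The argument applies to any $n$. Put $\gamma=\varepsilon\delta$ and $a(t)=f/(\delta\Omega)$, and define

$$g(t)=-2\varepsilon f\int_0^te^{-2\gamma(t-t')}\sin\theta(t')\,dt',\qquad v=\dot u+(g,0,\dots,0),$$

$$G_\alpha=\tfrac12|v|^2+\Pi(u)+\alpha\,u\cdot v+\alpha\gamma|u|^2 .$$

**Theorem 1.** *Let $6\varepsilon\beta\le\delta$. Then $|g|\le4\gamma a$, and every solution of (3) satisfies*

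$$\Pi(u)+\tfrac14|v|^2\le G_\gamma(0)e^{-\gamma t}+609a^4+24(\varepsilon+2\gamma^2)a^2+9n\gamma^4 .\tag{8}$$

*For zero initial data $G_\gamma(0)=0$. Moreover, $E(t)\to0$ as $t\to\infty$.*

*Proof.* The hypothesis gives $\dot\Omega/\Omega\le\gamma/6$, so $e^{2\gamma t}/\Omega$ increases. Write $\sin\theta\,dt=-d(\cos\theta)/\Omega$. The second mean value theorem then gives $|g|\le4\varepsilon f/\Omega=4\gamma a$.

Equations (3) become $\dot v=-2\gamma v-\nabla\Pi$, and hence

$$\dot G_\alpha=-(2\gamma-\alpha)|v|^2-\alpha\,u\cdot\nabla\Pi-g\,(\partial_1\Pi+\alpha v_1+2\alpha\gamma u_1).\tag{9}$$

Take $\alpha=\gamma$ and let $B$ be the coupling part of $\Pi$. Since $\gamma\,u\cdot v\le\frac14|v|^2+\gamma^2|u|^2$,

$$\gamma^{-1}\dot G_\gamma+G_\gamma\le-\tfrac14|v|^2-\sum u_r^4-B+2\gamma^2|u|^2+\tfrac{16}3a|u_1|^3+8\varepsilon a|u_1-u_2|+4\gamma a|v_1|+8\gamma^2a|u_1| .$$

The term with $u_2$ is absent if $n=1$. Young's inequality gives

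$$\tfrac{16}3a|u_1|^3\le\tfrac34u_1^4+203a^4,\qquad 8\varepsilon a|u_1-u_2|\le B+16\varepsilon a^2,\qquad 4\gamma a|v_1|\le\tfrac14|v|^2+16\gamma^2a^2,$$

$$8\gamma^2a|u_1|\le\gamma^2|u|^2+16\gamma^2a^2,\qquad 3\gamma^2|u|^2\le\tfrac14\sum u_r^4+9n\gamma^4 .$$

Therefore

$$\gamma^{-1}\dot G_\gamma+G_\gamma\le203a^4+16(\varepsilon+2\gamma^2)a^2+9n\gamma^4 .$$

For $k=2,4$ we have $\frac d{dt}(a^ke^{\gamma t})\ge\gamma(1-k/6)a^ke^{\gamma t}$. Integration, together with $G_\gamma\ge\Pi+\frac14|v|^2$, proves (8).

The solution is thus bounded, and $g\to0$. Let $0<\alpha\le\gamma$. Since $u\cdot\nabla\Pi\ge2\Pi$, identity (9) gives $\dot G_\alpha\le-2\alpha G_\alpha+C\alpha^2+o(1)$ as $t\to\infty$, with $C$ independent of $\alpha$. Hence $\limsup E\le C'\alpha$, and $\alpha$ is arbitrary. ∎

Estimate (8) bounds the response by a quantity of order $f/(\delta\Omega)$, apart from small terms, while autoresonance requires an amplitude of order $\Omega$.

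### *3.3. Example*

The first example in [5] has $n=1$, $\varepsilon=0.13$, $f=0.7$, $\beta=\delta=0.04$ and zero initial data. Formula (1) predicts growth up to $\tau\approx29350$, where $\Omega\approx153.6$ and the amplitude $|\dot u_1+iu_1|$ should equal $17.5$.

Theorem 1 applies to these parameters. At that instant $a<0.114$, and the right-hand side of (8) is below $0.144$. Hence $|u_1|<0.82$ and $|\dot u_1|<0.77$. The prediction, which agrees with the simulation of the envelope equations in [5], therefore does not hold for (3).

## 4. Autoresonance in multi-particle chains

From now on $n$, $p\in[1,n]$, $f$, $\delta$ and $\beta$ are fixed, and $\varepsilon\to0$. The letters $C,c$ denote positive constants independent of $\varepsilon$.

The cluster of the first $p$ oscillators is held together by $p$ links. Link $0$ is the drive, and link $j\ge1$ is the bond between oscillators $j$ and $j+1$. We assign to each link a phase lag $d_j$, a capacity $k_j$ and a shape function $S_j$:

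$$d_0=-\varphi_1,\qquad k_0=fb_1\Omega,\qquad S_0=\sin,\tag{10}$$

$$d_j=\varphi_j-\varphi_{j+1},\qquad k_j=2S_*\Omega^2,\qquad S_j=S/S_*\qquad(1\le j<p).$$

Put $D=2\delta J\Omega^3$ and

$$U(\varphi,\Omega)=\sum_{j=0}^{p-1}U_j(d_j),\qquad U_j(d)=k_j\int_0^dS_j(\xi)\,d\xi-(p-j)Dd .\tag{11}$$

By (5) and (6), when the cluster is on the backbone curve and the other oscillators are at rest, $\langle\dot I_r\rangle=-\varepsilon\,\partial U/\partial\varphi_r$. The quasi-steady lags $d_j^*\in(0,\pi/2)$ are thus defined by

$$S_j(d_j^*)=\ell_j,\qquad \ell_j=(p-j)D/k_j .\tag{12}$$

Each link must supply the losses of all resonant oscillators beyond it. The relative loads are

$$\ell_0=\left(\frac\Omega{\Omega_d}\right)^2,\qquad \ell_j=\frac{p-j}{p-1}\,\frac\Omega{\Omega_b}\quad(j\ge1),\tag{13}$$

where

$$\Omega_d=\sqrt{\frac{b_1f}{2Jp\delta}},\qquad \Omega_b=\frac{S_*}{J(p-1)\delta},\qquad \Omega_*=\min\{\Omega_d,\Omega_b\}.\tag{14}$$

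For $p=1$ we set $\Omega_b=\infty$. All loads are below one exactly when $\Omega<\Omega_*$. We now show that this formal threshold is the true one.

### *4.1. Upper limit of the duration*

The following statement assumes nothing about the phases or about the motion of the oscillators $r>p$.

**Theorem 2.** *For every $E_0$ there are $K,\varepsilon_0>0$ with the following property. Let $\varepsilon<\varepsilon_0$, $E(0)\le E_0$ and $0\le\eta\le\frac12$. Suppose that $|\nu_r-\Omega|\le\eta$ for all $r\le p$ on a time interval during which $\Omega$ increases by $\sqrt\varepsilon$. Then $\Omega\le\Omega_*+K(\eta+\sqrt\varepsilon)$ on this interval.*

*Proof.* By Theorem 1 the energy is bounded uniformly in $t$ and $\varepsilon$. On the given interval, $\Omega$ and $R_r$ are therefore bounded, $\nu_r\ge\frac12$, and $|\dot\varphi_r|\le\eta+C\varepsilon$. Let $\Omega_1$ be the frequency at its left end. We may assume $\Omega_1\ge\Omega_*$.

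Choose $j\in\{0,1\}$ with $\ell_j(\Omega_*)=1$. Let $\mathcal E\in[0,E]$ be the energy of the oscillators $r>j$ and of the bonds between them. Then

$$\dot{\mathcal E}\le\varepsilon\Big(N\dot u_{j+1}-2\delta\sum_{r=j+1}^p\dot u_r^2\Big),$$

where $N=2f\sin\theta$ if $j=0$ and $N=2(u_1-u_2)$ if $j=1$. Replace each $\nu_r$ by $\Omega$ in the bracket. This changes it by $O(\eta)$ and gives a smooth periodic function $\Psi(\varphi,\theta,\Omega)$. By (6),

$$\langle\Psi\rangle=\Omega k_j\,[S_j(d_j)-\ell_j]\le-\Omega k_j(\ell_j-1)\le-c(\Omega_1-\Omega_*).$$

Let $h$ be the zero-mean solution of $\Omega\,\partial_\theta h=\Psi-\langle\Psi\rangle$. Then

$$\frac d{dt}(\mathcal E-\varepsilon h)\le\varepsilon\,[-c(\Omega_1-\Omega_*)+C(\eta+\varepsilon)].$$

The function $\mathcal E-\varepsilon h$ is bounded, and the interval has length $\varepsilon^{-3/2}/\beta$. Integration gives $\Omega_1-\Omega_*\le C(\eta+\sqrt\varepsilon)$. ∎

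### *4.2. Deviations from the quasi-steady state*

Put $\mu=\sqrt\varepsilon$. Let $X$ be the zero-mean primitive of $x$, and let $\chi_r=1$ for $r=p+1$ and $\chi_r=0$ otherwise. We describe the cluster and the remaining tail by

$$\nu_r=\Omega+\mu y_r\quad(r\le p),\qquad u_r=\mu q_r,\quad \dot u_r=\mu^2[z_r+2\chi_rX(w_p)]\quad(r>p).$$

The tail potential is

$$\Phi(q)=\tfrac13\sum_{r>p}q_r^4+\sum_{r=p}^{n-1}(q_r-q_{r+1})^2,\qquad q_p:=0 .$$

It is strongly convex, with minimum $\Phi(0)=0$. If $p=n$, the tail variables are omitted. In Lemmas 1 and 2 and below, primes on dynamical variables denote derivatives in $s=\mu t$, and $M=3J\Omega^2$.

**Lemma 1.** *As long as $\Omega,y,q,z$ remain in a fixed bounded set, there are variables $(Y,\bar\varphi,\bar q,\bar z)=(y,\varphi,q,z)+O(\mu)$ such that*

$$\bar\varphi'=Y+O(\mu^2),\tag{15}$$

$$M\Big(1+\frac{2\mu Y_r}\Omega\Big)Y_r'=-\partial_rU(\bar\varphi,\Omega)-2\mu\delta MY_r+\mu(\mathcal AY)_r+O(\mu^2),$$

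$$\bar q'=\bar z+O(\mu^2),\qquad \bar z'=-\nabla\Phi(\bar q)-2\mu\delta\bar z+O(\mu^2).\tag{16}$$

*The matrix $\mathcal A(\bar\varphi,\Omega)$ is bounded and skew-symmetric.*

*Proof.* Equations (3) and (5) give, exactly,

$$\dot y_r=\frac{\mu R_rx'(w_r)}{3J\nu_r}-\mu^3\beta,\qquad \dot\varphi_r=\mu y_r-\frac{\mu^2R_rx(w_r)}{3J\nu_r^2},$$

$$\dot q_r=\mu[z_r+2\chi_rX(w_p)],\qquad \dot z_r=-\mu\,\partial_r\Phi-2\mu^2\delta z_r+\mu^2\chi_r\Big[\frac{2R_px^2(w_p)}{3J\nu_p^2}-4\delta X(w_p)\Big].$$

For $Z=(y,\varphi,q,z)$ this is a system $\dot Z=\mu F_1+\mu^2F_2+O(\mu^3)$. It is smooth, periodic in $\theta$ and $\varphi$, and $\dot\Omega=\mu^4\beta$.

Let $g_1$ and $g_2$ be the zero-mean solutions of

$$\Omega\,\partial_\theta g_1=F_1-\langle F_1\rangle,\qquad \Omega\,\partial_\theta g_2=\tilde F-\langle\tilde F\rangle,\qquad \tilde F=F_2-(\partial_Zg_1)F_1+(\partial_Z\langle F_1\rangle)g_1 .$$

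Differentiating $\bar Z=Z-\mu g_1-\mu^2g_2$ gives

$$\dot{\bar Z}=\mu\langle F_1\rangle(\bar Z)+\mu^2\langle\tilde F\rangle(\bar Z)+O(\mu^3).$$

The oscillating part of $F_1$, and hence $g_1$, depends only on $(\varphi,\theta,\Omega)$. The $\varphi$-component of $F_1$ is $y$. Thus $(\partial_Zg_1)F_1=(\partial_\varphi g_1)y$ has zero mean, and $\langle\tilde F\rangle=\langle F_2\rangle$. To this order it therefore suffices to average the original right-hand sides.

At $\mu=0$, the bracket in $\dot z_r$ changes sign under $\theta\mapsto\theta+\pi$. Since also $\langle X\rangle=0$, we obtain (16).

In the cluster equations, $q_{p+1}$ is multiplied by $x(w_p)$ or $x'(w_p)$ and drops out of the mean. Let $n_r$ be the number of neighbors of oscillator $r$, and put

$$P(I,\varphi)=\Gamma(0)\sum_{r\le p}n_r\nu_r^2-2\sum_{r<p}\nu_r\nu_{r+1}\Gamma(d_r)-fb_1\nu_1\cos d_0 .$$

Omitting bars, we find from (6) that

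$$3J\nu_r^2\,y_r'=-2\delta J\nu_r^3-\partial_{\varphi_r}P+O(\mu^2),\qquad \varphi_r'=y_r+\mu\,\partial_{I_r}P+O(\mu^2).$$

At $\nu_1=\dots=\nu_p=\Omega$, define $A_k=\partial_{I_k}P$ and $\mathcal B_{kr}=\partial_{I_k}\partial_{\varphi_r}P$. There, $P+D\sum\varphi_r$ differs from $U$ by a function of $\Omega$ alone. Since $I_r=J\Omega^3+\mu My_r+O(\mu^2)$, expansion gives

$$M\Big(1+\frac{2\mu y_r}\Omega\Big)y_r'=-\partial_rU-2\mu\delta My_r-\mu M(\mathcal B^Ty)_r+O(\mu^2).$$

Finally set $Y=y+\mu A$. Then $\varphi'=Y+O(\mu^2)$ and $A'=\mathcal BY+O(\mu^2)$. This yields (15) with $\mathcal A=M(\mathcal B-\mathcal B^T)$. ∎

For a small constant $\sigma>0$, define

$$W=M\sum_r\Big(\frac{Y_r^2}2+\frac{2\mu Y_r^3}{3\Omega}\Big)+U+\sigma\mu\,Y\cdot\nabla U,\qquad W_T=\frac{|\bar z|^2}2+\Phi+\sigma\mu\,\bar z\cdot\nabla\Phi ,$$

where $U$ and $\Phi$ are evaluated at $\bar\varphi$ and $\bar q$.

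**Lemma 2.** *Under the conditions of Lemma 1, with $\bar\varphi$ also bounded, $\sigma$ can be chosen independently of $\mu$ so that*

$$W'\le-c\mu(|Y|^2+|\nabla U|^2)+C\mu^3,\qquad W_T'\le-c\mu(|\bar z|^2+|\nabla\Phi|^2)+C\mu^3 .\tag{17}$$

*Proof.* We have $Y\cdot\mathcal AY=0$ and $\Omega'=\mu^3\beta$. Hence (15) gives

$$W'=-2\mu\delta M|Y|^2+\sigma\mu\Big(Y\cdot(\nabla^2U)Y-\frac{|\nabla U|^2}M\Big)+O(\mu^2)(|Y|+|\nabla U|)+O(\mu^3).$$

Choose $\sigma\|\nabla^2U\|\le\delta M$ on the bounded set, and absorb the $O(\mu^2)$ term by Young's inequality. The same calculation applied to (16) proves the second estimate. ∎

For $\Omega<\Omega_*$, we call $(-\pi-d_j^*,\ \pi-d_j^*)$ the *well* of link $j$. It lies between two consecutive maxima of $U_j$, of which the right one is lower. Define the minimum of the potential, the lowest barrier and the energy of the deviations by

$$U^*=\sum_jU_j(d_j^*),\qquad \Delta(\Omega)=\min_j\,[U_j(\pi-d_j^*)-U_j(d_j^*)],\qquad H=\tfrac12M|y|^2+U-U^* .$$

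Put $\lambda=\sqrt{\Omega_*-\Omega}$ and fix $\kappa_1<1$. The Appendix shows that, if every lag is in its well and $U-U^*\le\kappa_1\Delta$, then

$$c\lambda^3\le\Delta\le C\lambda^3,\qquad c\lambda(U-U^*)\le|\nabla U|^2\le C(U-U^*),\qquad \lambda|d-d^*|^2\le C(U-U^*).\tag{18}$$

These estimates are uniform for $1\le\Omega<\Omega_*$.

**Theorem 3.** *Let $\Omega_*>1$, and fix $\kappa\in(0,1)$ and $\rho>0$. Suppose that at $t=0$:*

- *every $d_j$ lies in its well, and $H\le\kappa\Delta(1)$;*
- *$|u_r|\le\rho\sqrt\varepsilon$ and $|\dot u_r|\le\rho\varepsilon$ for $r>p$.*

*Then there are $C,c,K,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$ and as long as $\Omega\le\Omega_*-K\sqrt\varepsilon$,*

$$|\nu_r-\Omega|\le C\sqrt\varepsilon\quad(r\le p),\qquad |u_r|\le C(\sqrt\varepsilon\,e^{-c\tau}+\varepsilon)\quad(r>p),\tag{19}$$

$$|d_j-d_j^*|\le C\Big(e^{-c\tau}+\sqrt{\frac\varepsilon{\Omega_*-\Omega}}\Big).$$

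*Proof.* Fix $\kappa_1\in(\kappa,1)$. Let $\bar H$ be $H$ evaluated at $(Y,\bar\varphi)$, and let $H_T=\frac12|\bar z|^2+\Phi(\bar q)$. Consider the maximal time interval on which

$$\Omega\le\Omega_*-K\mu,\qquad \bar H\le\kappa_1\Delta(\Omega),\qquad H_T\le H_T(0)+1 .$$

On it the averaged lags cannot leave their wells. All variables are bounded independently of $K$ and $\varepsilon$, so both lemmas apply.

By (18), $V=W-U^*$ satisfies $V=(1+O(\mu))\bar H$. Also $dU^*/ds=O(\mu^3)$, because $\nabla U$ vanishes at the minimum. Estimates (17) and (18) therefore give

$$V'\le-c\mu\lambda V+C\mu^3 .$$

Since $\lambda$ decreases, a fixed multiple of $\mu^2/\lambda$ is a supersolution of this inequality. Since $\lambda$ is positive and concave in $\tau$, we have $\mu\int\lambda\,ds=\int\lambda\,d\tau\ge\lambda(0)\tau/2$. Thus

$$V\le V(0)e^{-c\tau}+C\varepsilon/\lambda .\tag{20}$$

As $\lambda^2\ge K\mu$, the second term is at most $C\Delta/K^2$. For the first term there are two cases.

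- If $\tau\le\varepsilon^{-1/2}$, then $\Omega=1+O(\mu)$, and the term is at most $(\kappa+o(1))\Delta(\Omega)$.
- If $\tau\ge\varepsilon^{-1/2}$, the term is $O(\varepsilon)$ and is absorbed by the second one.

Hence $\bar H\le(\kappa+C/K^2+o(1))\Delta$. This is strictly below $\kappa_1\Delta$ if $K$ is large and $\varepsilon$ is small.

On bounded sets, $c\Phi\le|\nabla\Phi|^2\le C\Phi$. So $W_T=(1+O(\mu))H_T$, and (17) gives

$$W_T\le W_T(0)e^{-c\tau}+C\varepsilon .\tag{21}$$

The bound on $H_T$ is therefore not reached either, and the interval extends to $\Omega=\Omega_*-K\mu$.

Boundedness of $y$ gives the first estimate in (19), and (21) gives the second. The third follows from (18) and (20), using the same two cases for $\tau$. The passage back to the original variables adds only $O(\mu)$. ∎

Thus every oscillator of the cluster has energy $\frac34J\Omega^4(1+O(\sqrt\varepsilon))$, while the tail relaxes to amplitudes $O(\varepsilon)$. The admissible initial phases fill a region of size independent of $\varepsilon$.

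For an explicit example, take $\theta(0)=0$ and $u(0)=0$, and give the first $p$ masses the same velocity $\sqrt{3J/2}$, the others being at rest. Then $H=-U^*(1)$. This tends to zero with $\delta$ while $\Delta(1)$ does not, so the hypotheses hold for sufficiently weak dissipation.

### *4.3. Escape from resonance*

Fix $\Lambda\ge2\pi$. We define the escape time $t_\Lambda$ as the first instant at which $\max_j|d_j|=\Lambda$. Let $t_1$ be the instant at which $\Omega=\Omega_*-K\sqrt\varepsilon$, with $K$ from Theorem 3.

**Theorem 4.** *Under the hypotheses of Theorem 3 and for sufficiently small $\varepsilon$, the time $t_\Lambda$ is finite and*

$$\Omega(t_\Lambda)=\Omega_*+O(\sqrt\varepsilon).$$

*Hence $\tau_{AR}=\varepsilon t_\Lambda$ obeys (2). Moreover, every link $i$ with*

$$\ell_i(\Omega_*)<\frac{2(p-i)}{\Lambda p(p+1)}\tag{22}$$

*stays locked, in the sense that $|d_i|<\pi/2$ throughout $[t_1,t_\Lambda]$.*

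*Proof.* The wells lie in $|d|<3\pi/2$, so $t_\Lambda>t_1$. By (20) and (21), at $t_1$ we have $W=U^*+o(1)$ and $W_T=o(1)$. Also $U^*\le0$, since $U_j(0)=0$.

Fix $K_1\ge1$ and consider the times in $[t_1,t_\Lambda]$ with $\Omega\le\Omega_*+K_1\mu$. This interval has length $O(\mu^{-2})$ in the variable $s$. As long as the variables stay in a fixed bounded set, (17) shows that $W$ and $W_T$ increase on it by at most $O(\mu)$. The tail therefore stays bounded, and (11) gives

$$\tfrac12M|y|^2+\sum_jk_j\int_0^{d_j}S_j(\xi)\,d\xi\le\tfrac12D\Lambda p(p+1)+o(1).\tag{23}$$

All the integrals are nonnegative. Hence $|y|\le\rho_1$ for small $\varepsilon$, where $\rho_1$ depends neither on $K_1$ nor on the bounded set. Choosing that set large enough in advance, we conclude by continuity that (23) holds on the whole interval.

If $\Omega(t_\Lambda)>\Omega_*+K_1\mu$, or if $t_\Lambda$ is infinite, then $|\nu_r-\Omega|\le\rho_1\mu$ up to $\Omega=\Omega_*+K_1\mu$. For large $K_1$ this contradicts Theorem 2. The first assertion follows.

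Now assume (22). Then $\ell_i(\Omega_*)<1$, so $|d_i(t_1)|<\pi/2$ by (19). We have $\int_0^{\pm\pi/2}S_i\ge1$ (see Appendix). If $|d_i|$ reached $\pi/2$, inequality (23) would give

$$\frac{(p-i)D}{\ell_i}=k_i\le\tfrac12D\Lambda p(p+1)+o(1)$$

at $\Omega=\Omega_*+o(1)$. This contradicts (22). ∎

For $p\ge2$, formulas (13) and (22) distinguish two modes of escape.

- **Collective escape.** If $\Omega_d/\Omega_b<2(p-1)/[\Lambda p(p+1)]$, all bonds stay locked, and the cluster slips as a whole relative to the drive. This is the simultaneous escape described in [5].
- **Rupture.** If $(\Omega_b/\Omega_d)^2<2/[\Lambda(p+1)]$, an internal phase lag reaches $\Lambda$ while the excited oscillator is still locked to the drive. For any prescribed number of turns, this occurs once $f$ is large enough. The duration is then independent of $f$ at leading order.

Theorems 2 and 3 also determine the admissible localization lengths. Apart from the borderline case, a cluster of length $p\le n$ can be sustained up to a frequency $\Omega>1$ if and only if

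$$p<\min\left\{\frac{b_1f}{2J\delta\Omega^2},\ 1+\frac{S_*}{J\delta\Omega}\right\}.$$

### *4.4. Two- and four-particle arrays*

The table compares (1) with the leading term of (2) for three parameter sets from [5], each with $p=n$. The entries are values of the formulas. The remainder in (2) has not been estimated at these finite values of $\varepsilon$.

| $p$ | $\varepsilon$ | $f$ | $\delta$ | $\beta$ | $\Omega_d$ | $\Omega_b$ | $\tau$ from (1) | $\tau$ from (2) |
|---|---|---|---|---|---|---|---|---|
| 1 | 0.13 | 0.7 | 0.04 | 0.04 | 4.20 | ∞ | 29350 | 615 |
| 2 | 0.13 | 0.7 | 0.04 | 0.04 | 2.97 | 24.4 | 7245 | 378 |
| 4 | 0.07 | 2 | 0.125 | 0.02 | 2.01 | 2.60 | 5360 | 718 |

All three cases are limited by the drive. The bond becomes decisive when $(p-1)^2f\delta/p>2S_*^2/(Jb_1)\approx0.947$.

The theorems also cover a regime of fixed coupling. Move the time origin to the instant when $\Omega=\Omega_s$, divide $u$ and $\Omega$ by $\Omega_s$, and multiply $t$ by $\Omega_s$. Equations (3) keep their form, with

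$$(\varepsilon,\delta,f,\beta)\mapsto(\varepsilon/\Omega_s^2,\ \delta\Omega_s,\ f/\Omega_s,\ \beta\Omega_s^2).$$

So Theorems 2–4 apply at any fixed $\varepsilon$ as $\Omega_s\to\infty$, with the last three rescaled parameters held constant. This is a limit of strong forcing, weak dissipation and slow sweep. For a chain started from rest, Theorem 1 bounds the rescaled energy at $\Omega=\Omega_s$, so the upper limit of Theorem 2 holds for it.

## 5. CONCLUSIONS

We have determined the duration of autoresonance in a weakly dissipative anharmonic chain directly from its equations of motion. A localized cluster with asymptotically equal energies persists from an explicit set of initial data until the frequency comes within $O(\sqrt\varepsilon)$ of $\Omega_*$. No solution of bounded initial energy sustains it longer. The energy attained by each oscillator is $\frac34J\Omega_*^4$ at leading order. This confirms the equipartition and finite lifetime predicted in [5], replaces the duration formula given there, and adds a second limitation, the capacity of the first bond. Simultaneous escape is one of two possible modes.

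Two questions remain open. We have not proved capture from zero initial data: Theorems 1 and 2 cover such solutions, but Theorems 3 and 4 apply only after a solution enters the stated domain. We have also not determined whether a shorter cluster survives for a long time after a rupture.

## APPENDIX

*The function $S$.* Only odd harmonics occur, so $S$ is odd and $S(\pi-d)=S(d)$. For odd $m$, $|\cos md|\le m|\cos d|$. Further, $b_1^2>0.95$ and

$$\sum_{m\ge3}m^3b_m^2\le24\sum_{m=3,5,\dots}m^3e^{-m\pi}<0.06 .$$

Consequently

$$S'(d)\ge\tfrac12\Big(b_1^2-\sum_{m\ge3}m^3b_m^2\Big)\cos d\ge0.44\cos d,\qquad |d|\le\pi/2 .\tag{A.1}$$

Thus each $S_j$ increases from $-1$ to $1$ on $[-\pi/2,\pi/2]$, and

$$S_j(\pi/2+\xi)=1-c_j\xi^2+O(\xi^4),\qquad c_j>0 .\tag{A.2}$$

For $j\ge1$ we have $\int_0^dS_j=[\Gamma(0)-\Gamma(d)]/S_*\ge0$. Also $\Gamma(\pi/2)=0$ and

$$S_*=\tfrac12(b_1^2-3b_3^2+5b_5^2-\dots)<\tfrac12b_1^2<\Gamma(0).$$

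Hence $\int_0^{\pm\pi/2}S_j>1$. For $j=0$ this integral equals one.

*Proof of (18).* Consider one link with load $\ell\in[0,1)$, and put

$$l=\sqrt{1-\ell},\qquad \mathcal V(d)=\int_{d^*}^d(S_j(\xi)-\ell)\,d\xi,\qquad \mathcal V_b=\mathcal V(\pi-d^*).$$

We claim that, on the part of the well where $\mathcal V\le\kappa_1\mathcal V_b$,

$$\mathcal V_b\asymp l^3,\qquad \mathcal V\asymp l\,(d-d^*)^2,\qquad (\partial_d\mathcal V)^2\asymp l\,\mathcal V .\tag{A.3}$$

Here $\asymp$ denotes two-sided bounds uniform in $\ell$.

For $\ell$ in a compact subset of $[0,1)$, this follows by compactness. By (A.1), the minimum is nondegenerate and is the only critical point in the stated set.

For $\ell\to1$, substitute $d=\pi/2+l\xi$. By (A.2), $l^{-3}\mathcal V$ converges in $C^2$ on bounded sets to a cubic with derivative $1-c_j\xi^2$. This cubic has a nondegenerate minimum and a positive barrier. The sets in question stay bounded in $\xi$ and away from the maximum. The same compactness argument applies in the variable $\xi$, and scaling back gives (A.3).

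By (13), $\sqrt{1-\ell_j}\ge c\lambda$ for every link, and $\sqrt{1-\ell_j}\asymp\lambda$ for a link with $\ell_j(\Omega_*)=1$. If $U-U^*\le\kappa_1\Delta$, each link lies in the set covered by (A.3). The capacities $k_j$ are bounded above and below, and $\varphi\mapsto d$ is an invertible linear map. Summing (A.3) over the links proves (18).
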